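\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EG}{\underline{E}G}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\cA}{\mathsf A}\newcommand{\cB}{\mathsf B}\newcommand{\cC}{\mathsf C}
\newcommand{\cE}{\mathsf E}\newcommand{\cF}{\mathsf F}\newcommand{\cL}{\mathsf L}
\newcommand{\cP}{\mathsf P}\newcommand{\cQ}{\mathsf Q}\newcommand{\cT}{\mathsf T}
\newcommand{\cW}{\mathsf W}\newcommand{\cZ}{\mathsf Z}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
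\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\title{Equivariant $K$-homology of $SL(4,\Z)$ and $GL(4,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the integral equivariant $K$-homology of the classifying spaces for proper actions of $SL(4,\Z)$ and $GL(4,\Z)$, which is the topological side of the Baum--Connes conjecture for these groups. For $GL(4,\Z)$ it contains an element of order two, given by an explicit difference of projections. We deduce that the $K$-theory of the reduced $C^*$-algebra of $GL(n,\Z)$ has $2$-torsion for every even $n\ge4$.
\end{abstract}

\section{Introduction}

Let $G$ be a discrete group and $\EG$ its classifying space for proper actions. The Baum--Connes conjecture \cite{BCH} predicts that the assembly map
\[ \mu_i\colon K_i^G(\EG)\longrightarrow K_i(C_r^*(G)),\qquad i=0,1, \]
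is bijective. For $SL(n,\Z)$ and $GL(n,\Z)$ this map is injective \cite[\S7]{BCH}, while its surjectivity is open already for $SL(3,\Z)$ \cite{Val}. For these groups the left hand side is therefore both the expected value of $K_*(C_r^*(G))$ and a subgroup of it.

As far as we know, integral computations for these groups stop at $n=3$. S\'anchez-Garc\'ia \cite{SG} computed the Bredon homology of $\underline{E}SL(3,\Z)$ and deduced that $K_0^G(\EG)$ is $\Z^8$ for $SL(3,\Z)$ and $\Z^{16}$ for $GL(3,\Z)$, with $K_1^G(\EG)=0$ in both cases. Twisted and real versions are due to B\'arcenas and Vel\'asquez \cite{BV} and to Hughes \cite{Hug}. For $n=4$ the closest result is a machine computation by Bui, Rahm and Wendt \cite{BRW}: the Bredon homology of $PSL(4,\Z)$ is $\Z^{25}\oplus\Z/2$, $\Z^4$, $0$, $\Z$ in degrees $0,\dots,3$. This concerns only the representations on which $-I$ acts trivially, and it determines their contribution to $K$-homology up to a differential in a spectral sequence.

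In this paper we settle the case $n=4$.

\begin{theorem}\label{thm:SL}
For $G=SL(4,\Z)$,
\[ K_0^G(\EG)\cong\Z^{39},\qquad K_1^G(\EG)\cong\Z^{14}. \]
\end{theorem}

\begin{theorem}\label{thm:GL}
For $G=GL(4,\Z)$,
\[ K_0^G(\EG)\cong\Z^{45}\oplus\Z/2,\qquad K_1^G(\EG)\cong\Z^{4}. \]
\end{theorem}

The torsion can be written down. Let $D_4$ be a dihedral group of eight permutation matrices, and let $r_1,\dots,r_4\in GL(4,\Z)$ be the reflections in four orthogonal roots of a quadratic form of type $\mathbf D_4$. Writing $c$ for the group element $-I$, consider the following projections in the group algebra:
\[ \pi_1=\frac{1-c}{2}\cdot\frac18\sum_{g\in D_4}g,\qquad
\pi_2=\frac{1+r_1}{2}\cdot\frac{1+r_2}{2}\cdot\frac{1+r_3}{2}\cdot\frac{1-r_4}{2}. \]

\begin{corollary}\label{cor:proj}
The class $[\pi_1]-[\pi_2]$ has order exactly two in $K_0(C_r^*(GL(4,\Z)))$.
\end{corollary}

For $n\le3$ the $K$-homology is torsion-free and concentrated in even degree. Both features are lost from $n=4$ on.

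\begin{theorem}\label{thm:n}
\textup{(a)} For $G=SL(n,\Z)$ or $GL(n,\Z)$ with $n\ge4$, the group $K_1^G(\EG)$ is infinite.

\textup{(b)} For $G=GL(n,\Z)$, the groups $K_0^G(\EG)$ and $K_0(C^*_r(G))$ contain an element of order $2$ if $n\ge4$ is even, and one of order $691$ if $n\ge46$.
\end{theorem}

The new ingredient in Theorem~\ref{thm:n} is the $2$-torsion; the other assertions follow quickly from classical results. We do not decide whether there is torsion for odd $n$ between $5$ and $45$, we do not compute the groups for any $n\ge5$, and we prove nothing about the surjectivity of $\mu$.

The method of \cite{SG,BRW} needs cells that are fixed pointwise by their stabilizers, which for $n=4$ leads to thousands of orbits. We keep instead the $18$ orbits of cells of the well-rounded retract. By a theorem of Karoubi \cite{Kar}, each cell contributes a free abelian group. This group carries a unimodular form, and discriminants then control the torsion. No machine computation is used.

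Section 2 collects the tools and Section 3 describes the model. Section 4 contains the computation, and Section 5 the proof of Theorem~\ref{thm:n}.

\section{Preliminaries}

\subsection{Equivariant $K$-theory and $K$-homology}

Fix a discrete group $\Gamma$. For a finite proper $\Gamma$-CW-pair $(Y',Y)$ we write $K^*(Y',Y)$ and $K_*(Y',Y)$ for its equivariant $K$-theory and $K$-homology, graded modulo $2$. We also write $K^*(U)$, where $U=Y'\setminus Y$. On an orbit $\Gamma/H$ both theories give the representation ring $R(H)$ in degree $0$. So a class $f\in K^0(Y)$ has a virtual character $f_y$ at each point $y$, and a representation $\rho$ of a subgroup fixing $y$ defines a class $[\rho]\in K_0(Y)$.

We use two general results. By the universal coefficient theorem \cite{JL}, $K_i$ and $K^i$ are dual modulo torsion, and $\Tors K_i\cong\Tors K^{i+1}$. The Chern character \cite{BC,LO} is a natural isomorphism
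\begin{equation}\label{eq:chern}
K^*(U)\otimes\C\cong\bigoplus_{(g)}H_c^*\bigl(U^g/\Cent_\Gamma(g);\C\bigr),
\end{equation}
where $(g)$ runs over the conjugacy classes of elements of finite order. An element is \emph{supported} on a set of classes if its other components vanish. Coboundary maps respect supports. In particular, a coboundary map into a torsion-free group kills every element supported on classes that do not occur in the target.

\begin{lemma}\label{lem:tors}
Suppose that $K^*(Y',Y)$ is torsion-free, and consider $\delta\colon K^i(Y)\to K^{i+1}(Y',Y)$ and $\partial\colon K_{i+1}(Y',Y)\to K_i(Y)$. There is an exact sequence
\[ \partial^{-1}\bigl(\Tors K_i(Y)\bigr)\xrightarrow{\ \partial\ }\Tors K_i(Y)\to\Tors K_i(Y')\to A\to0 \]
with $A\cong\Tors\coker\delta$. The first group is free, of the same rank as $\coker\delta$.
\end{lemma}

\begin{proof}
Since $K_*(Y',Y)$ is torsion-free, $\Tors K_i(Y')=\Tors\coker\partial$. Compare $\partial$ with its reduction modulo $\Tors K_i(Y)$, which is the transpose of $\delta$.
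\end{proof}

\subsection{Linear cells}

Let a finite group $H$ act linearly on a real vector space $N$, and put $\Lambda^i=K_H^i(N)$, with compact supports. As in \cite{Kar}, a conjugacy class $(g)$ is \emph{oriented} if $\Cent_H(g)$ preserves the orientation of $N^g$. We define its \emph{index} and its \emph{weight} to be
\[ \dim N^g\qquad\text{and}\qquad \wt(g)=|\Cent_H(g)|\cdot\det(1-g\mid N/N^g). \]
Integrating the $g$-component of \eqref{eq:chern} over $N^g$ gives a number $\ch_g(x)$, defined up to a choice of orientation. In index $0$ it is the value at $g$ of the character of $x$ at the origin.

\begin{lemma}\label{lem:lin}
The group $\Lambda^i$ is free abelian. The functionals $\ch_g$, for the oriented classes of index congruent to $i$ modulo $2$, are coordinates on $\Lambda^i\otimes\C$. The form
\[ b(x,y)=\sum_{(g)}\pm\frac{\ch_g(x)\ch_g(y)}{\wt(g)}, \]
with signs depending only on the index, is integral and unimodular on $\Lambda^i$.
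\end{lemma}

\begin{proof}
The first two assertions are \cite[1.6--1.8]{Kar}. Let $b$ be the composite of the external product $\Lambda^i\otimes\Lambda^i\to K_H^0(N\oplus N)$, the Thom isomorphism $K_H^0(N\otimes\C)\cong R(H)$, and the multiplicity of the trivial representation. By equivariant Bott periodicity this pairing identifies $\Lambda^i$ with the $K$-homology of the unit disc of $N$ relative to its boundary. That group is dual to $\Lambda^i$, so $b$ is unimodular. The Thom class has $\ch_g=\pm\det(1-g\mid N/N^g)$, and $\ch_g$ is multiplicative up to sign. Averaging over $H$ gives the formula.
\end{proof}

The \emph{discriminant} of a subgroup of $\Lambda^i$ is the absolute value of its Gram determinant. If the subgroup has a basis $x_1,\dots,x_k$ and is supported on $k$ classes $g_1,\dots,g_k$, its discriminant is
\begin{equation}\label{eq:disc}
\bigl|\det\bigl(\ch_{g_j}(x_l)\bigr)\bigr|^2\Big/\prod_j\wt(g_j).
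\end{equation}
For $\Lambda^i$ itself this equals $1$. \emph{A subgroup with square-free discriminant is primitive}, that is, it has torsion-free quotient, because the square of its index in its saturation divides the discriminant.

\section{A model for $\underline{E}GL(4,\Z)$}

In Sections 3 and 4, $\Gamma$ is $GL(4,\Z)$ or $SL(4,\Z)$, and we speak of the cases $GL$ and $SL$. We write $D_n$ for the dihedral group of order $2n$, and $\pm$ for $\{\pm I\}$.

\subsection{The well-rounded retract}

Let $X$ be the space of positive definite quadratic forms on $\Z^4$ with minimum $1$ whose minimal vectors span $\R^4$. It is a cocompact equivariant deformation retract of the symmetric space \cite{Ash}, hence a model for $\underline{E}\Gamma$. The forms with a given set of minimal vectors, taken up to sign, form an open convex polytope $\sigma$. Its faces correspond to larger sets of vectors. Its tangent space $N_\sigma$ consists of the forms vanishing on the given vectors. Thus the orbit of $\sigma$ contributes
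\[ \Lambda^i_\sigma=K^i_{\Gamma_\sigma}(N_\sigma). \]
By naturality of \eqref{eq:chern}, coboundaries into $\Lambda_\sigma^*$ are computed in the polytope $\sigma^g$:
\begin{equation}\label{eq:delta}
\ch_g(\delta x)=\sum\pm\ch_g(x|_{\sigma'}),
\end{equation}
summed over the $g$-invariant faces $\sigma'$ of $\sigma$ with $\dim\sigma'^g=\dim\sigma^g-1$.

\subsection{Description of the orbits of cells}

There are $18$ orbits of cells (\cite{LS}, \cite[Chapter 9]{Mar}), listed in Table~\ref{tab:cells}. They are the same for both groups, since every stabilizer contains a reflection. A connected graph on $\{1,\dots,k\}$ stands for the vectors $e_i-e_j$ given by its edges, in the lattice $\{x\in\Z^k:\sum x_i=0\}$, and $\mathcal K_k$ is the complete graph. A \emph{triangle} is a set $\{v,v',v+v'\}$ with $v,v'$ a basis of $\Z^2$. As a check on the table, $\sum(-1)^{\dim\sigma}/|\Gamma_\sigma|=0$, which is the Euler characteristic of $\Gamma$.

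\begin{table}[ht]
\centering\small
\begin{tabular}{lclll}
\hline
Cell & dim & Minimal vectors & Stabilizer in $GL(4,\Z)$ & $N_\sigma$\\
\hline
$\cA$ & 0 & $\mathcal K_5$ & $S_5\times\pm$ & $0$\\
$\cF$ & 0 & roots of $\mathbf D_4$ & $W(\mathbf F_4)$ & $0$\\
$\cE$ & 1 & $\mathcal K_5$ minus an edge & $S_3\times S_2\times\pm$ & $1$\\
$\cT$ & 1 & triangle $\otimes$ triangle & $(S_3\wr C_2)\times\pm$ & $\sgn\otimes\sgn$\\
$\cW$ & 2 & $\mathcal K_5$ minus the edges $13$, $24$ & $D_4\times\pm$ & permutes $13$, $24$\\
\hline
$\cL_2$ & 2 & $\mathcal K_4$ with a triangle on one edge & order $16$ &\\
$\cL_3$ & 3 & $\cL_2$ minus that edge & order $16$ &\\
$\cL_3'$ & 3 & three triangles on one edge & order $96$ &\\
$\cL_4$ & 4 & $\cL_3'$ minus that edge & order $96$ &\\
\hline
$\cP_3$ & 3 & $\cP_5$, $v_1+v_2$, $v_3+v_4$ & $D_4\times\pm$ & $S^{(3,2)}-\Pi$\\
$\cP_4$ & 4 & $\cP_5$, $v_1+v_2$ & $S_2\times S_3\times\pm$ & $S^{(3,2)}-1$\\
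$\cP_5$ & 5 & $v_1,\dots,v_5$ with sum $0$ & $S_5\times\pm$ & $S^{(3,2)}$\\
\hline
$\cQ_3$ & 3 & $\mathcal K_4\oplus\{v\}$ & $(S_4\times\{\pm1\})\times\pm$ & $\R^3$\\
$\cQ_4$ & 4 & ($\mathcal K_4$ minus an edge) $\oplus\{v\}$ & $(D_4\times\{\pm1\})\times\pm$ & $\sgn\oplus\R^3$\\
$\cQ_5$ & 5 & ($4$-cycle) $\oplus\{v\}$ & $(S_4\times\{\pm1\})\times\pm$ & $\R^2\oplus\R^3$\\
\hline
$\cB$ & 4 & triangle $\oplus$ triangle & $D_6\wr C_2$ & $M$\\
$\cC$ & 5 & triangle $\oplus$ basis of $\Z^2$ & $D_6\times D_4$ & $\chi\oplus M$\\
$\cZ$ & 6 & basis of $\Z^4$ & $C_2\wr S_4$ & off-diagonal forms\\
\hline
\end{tabular}
\caption{The orbits of cells of $X$.}\label{tab:cells}
\end{table}

The notation is as follows. The representation $S^{(3,2)}$ is the permutation representation of $S_5$ on pairs minus that on points, and $\Pi$ permutes the two added vectors. For the cells $\cQ_i$, the bracketed group lies in $GL(3,\Z)$, with $D_4\subset S_4$ acting on $\R^3$ by rotations; $\sgn$ and $\R^2$ are the irreducible representations of $S_4$ of these names and dimensions. We write $\alpha,\beta\in S_4$ for rotations of order $3$ and $4$.

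In $GL(2,\Z)$, let $w\in D_6$ and $j\in D_4$ be rotations of order $3$ and $4$, let $s$ interchange $v$ and $v'$, and let $\varepsilon=\operatorname{diag}(1,-1)$. Put $\Delta=D_6\cap D_4=\{\pm1,\pm s\}$, and let $\chi$ be the character of $D_4$ with kernel $\Delta$. The space $M=\R^2\otimes\R^2$ is that of off-diagonal blocks. We write $\tau$ for the interchange of the two summands of $\Z^2\oplus\Z^2$, and $\tau_x=(x,1)\tau$. Finally, $\gamma$ is the permutation matrix of $(1234)$, and $\zeta$ is a signed $4$-cycle, of order $8$.

We filter $X$ by invariant subcomplexes
\[ X_0\subset X_1\subset X_2\subset X_3\subset X_4\subset X_5\subset X. \]
The complex $X_0$ consists of the cells $\cA,\cF,\cE,\cT,\cW$. Then we add, in turn, the four cells $\cL$, the cells $\cP_i$, the cells $\cQ_i$, and the cells $\cB$, $\cC$, $\cZ$.

The first step changes nothing. The edge deleted from $\cL_2$ is the only one lying in three triangles, and it is determined by $\cL_3$. So $\cL_2$ is a facet of a unique cell $\cL_3$, and the two have the same stabilizer. The same holds for $\cL_3'$ and $\cL_4$. Collapsing $\cL_4$ and then $\cL_3$ through these facets retracts $X_1$ equivariantly onto $X_0$.

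\subsection{Oriented classes}

Tables~\ref{tab:PQ} and \ref{tab:BCZ} list the oriented classes of the remaining cells. An entry $g\ [d;u]$ means that $g$ has index $d$ and weight $u$; weights that we do not need are omitted. In Table~\ref{tab:PQ} the factor $\pm$ is left out. Each entry there stands for two classes $\pm g$ of $\Gamma_\sigma$, whose weights are twice the one shown.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|p{6.4cm}|p{6.2cm}}
\hline
 & $GL$ & $SL$\\
\hline
$\cP_3$ & $(1324)\,[0;16]$ & $(12)(34)\,[1;16]$\\
$\cP_4$ & $1\,[4;12]$, $(345)\,[0;54]$, $(12)(345)\,[0;18]$ & $1\,[4;6]$, $(345)\,[0;27]$, $(12)(34)\,[2;8]$\\
$\cP_5$ & $1\,[5;120]$, $(345)\,[1;54]$, $(12)(345)\,[1;18]$, $(1324)\,[1;32]$, $5$-cycle $[1]$ & $1\,[5;60]$, $(345)\,[1;27]$, two classes of $5$-cycles $[1]$\\
\hline
$\cQ_3$ & $-1\,[0]$, $-\alpha\,[0]$, $-\beta\,[0]$ & $1\,[3]$, $\alpha\,[1]$, $\beta\,[1]$\\
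$\cQ_4$ & $-\beta\,[0;64]$ & $\beta\,[1;16]$\\
$\cQ_5$ & $-\alpha\,[0;36]$, $-\beta\,[1;64]$ & $\alpha\,[1;27]$, $\beta\,[2;16]$\\
\hline
\end{tabular}
\caption{Oriented classes of the cells $\cP_i$ and $\cQ_i$.}\label{tab:PQ}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|p{6.1cm}|p{6.1cm}}
\hline
 & $GL$ & $SL$\\
\hline
$\Lambda^0_\cB$ & six pairs of non-conjugate rotations $[0]$, four classes $(\pm w,\pm s)\,[0]$ & seven pairs of rotations $[0]$, three pairs of reflections $[2]$\\
$\Lambda^1_\cB$ & $\tau_w\,[1;72]$, $\tau_{-w}\,[1]$, $\tau_{\pm s}\,[1;32]$ & $\tau_w\,[1;72]$ twice, $\tau_{-w}\,[1]$ twice\\
\hline
$\Lambda^0_\cC$ & six classes $(x,j)\,[0]$, $(\pm w,\varepsilon)\,[0]$ & six classes (rotation, $j^{\pm1}$) $[0]$, $(\pm s,\varepsilon)\,[2]$\\
$\Lambda^1_\cC$ & $(\pm w,s)\,[1;72]$ & $(\pm s,s)\,[3]$\\
\hline
$\Lambda^0_\cZ$ & $(\varepsilon,j)\,[0]$, $\gamma\,[2;64]$ & $\pm(\alpha\oplus1)\,[2;54]$\\
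$\Lambda^1_\cZ$ & $\zeta\,[1;64]$, $\pm(-\alpha\oplus1)\,[1;72]$, $(s,j)\,[1;128]$ & $\zeta\,[1;64]$ twice, $(s,\varepsilon)\,[3;64]$\\
\hline
\end{tabular}
\caption{Oriented classes of the cells $\cB$, $\cC$ and $\cZ$.}\label{tab:BCZ}
\end{table}

Indices and weights are read off from eigenvalues. For the classes that are not listed, the orientation of $N_\sigma^g$ is reversed as follows.
\begin{itemize}
\item For $\cP_i$ these classes have order at most $2$, and one of $(12)$, $(34)$, $(12)(34)$, $(13)(24)$ reverses.
\item For $\cQ_i$ in the case $GL$, the element $-1\in GL(3,\Z)$ reverses if $(\R^3)^g$ has odd dimension. All other unlisted classes have order at most $2$, and an element of $D_4\times\{\pm1\}$ reverses.
\item For $\cB$ and $\cC$, let $g=(x,y)$. If $x=\pm1$ and $y$ is a reflection, or conversely, then $s$ in the scalar factor reverses. If both are reflections, the centralizer acts on the orientation by the determinant of $\Z^4$. In $\cB$, the element $\tau$ reverses if $x=y$ is a rotation, and $(s,s)$ reverses for $\tau_{\pm1}$. In $\cC$, the element $(1,j)$ reverses if $x$ is a rotation and $y=\pm1$.
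\item For $\cZ$, write $g$ as a product of signed cycles. A change of sign on one cycle, an interchange of two cycles of the same type, or a product of two such elements reverses.
\end{itemize}

\subsection{Two classes in $K_0(X_0)$}\label{sec:z}

Call a representation \emph{positive} or \emph{negative} according as $-I$ acts by $1$ or $-1$. This splits all our groups into two parts, and we write $f^-$ for the negative part of $f$. Let $V=\C^4$ be the natural representation.

In suitable coordinates on $\R^4$, each of $H=\Gamma_\cF,\Gamma_\cZ$ has as a normal subgroup the extraspecial group $O$ of order $32$, generated by even sign changes and double transpositions. The only negative irreducible representation of $O$ is $V$. Hence the negative irreducible representations of $H$ are the $V\otimes\rho$, with $\rho$ irreducible on $H/O$. So \emph{negative characters of $H$ vanish wherever the trace does}, and there is a negative $\omega_H\in R(H)$ with $\langle\omega_H,x\rangle=x(1)/4$ for all negative $x$.

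Let $U\subset H$ have order $8$ and contain $-I$, with trace zero on $U\setminus\pm$. By Frobenius reciprocity, every negative linear character of $U$ induces to $\omega_H$. We apply this to two characters.
\begin{itemize}
\item The first is a negative linear character $\psi$ of $\langle(12)(34),(13)(24)\rangle\times\pm$ that is non-trivial on the first factor. This group fixes the vertex $\cA$ of the cell $\cZ$ with basis $e_i-e_5$.
\item The second is a faithful character $\lambda$ of $\langle\zeta\rangle$. This group fixes an end point $y$ of the segment $\cZ^\zeta$. Only $\Gamma_\cF$ and $\Gamma_\cZ$ contain elements of order $8$, so $y$ is a vertex of type $\cF$.
\end{itemize}
Put
\[ z=[\psi]-[\omega_{\Gamma_\cF}]\in K_0(X_0). \]
The class $[\psi]-[\lambda]\in K_0^{\Gamma_\cZ}(\partial\cZ)$ maps to zero in $R(\Gamma_\cZ)$. It therefore defines
\begin{equation}\label{eq:xi}
\xi\in K_1(X,X_5)\quad\text{with}\quad\partial\xi=z .
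\end{equation}
In particular $z$ vanishes in $K_0(X)$.

In the case $GL$, the projections $\pi_1$ and $\pi_2$ are the idempotents of linear characters of subgroups of $\Gamma_\cA$ and $\Gamma_\cF$. They define $t=[\pi_1]-[\pi_2]\in K_0(X_0)$. The edge $\cE$ joins $\cA$ to $\cF$. Its stabilizer contains two commuting transpositions $r\in S_3$ and $\tilde r\in S_2$. They are conjugate in $\Gamma_\cA$, and they represent the two classes of reflections of $\Gamma_\cF$ (see \S\ref{sec:X0}). Let $f\in K^0(X_0)$. Then $f^-(r\tilde r)=0$, since $r\tilde r\in\Gamma_\cF$ has trace zero. So $f$ pairs with $[\pi_1]$ to give $\frac18\bigl(f^-(1)+2f^-(r)+2f^-(\gamma)\bigr)$, and with $[\pi_2]$ to give $\frac18\bigl(f^-(1)+2f^-(r)\bigr)$. Thus
\begin{equation}\label{eq:t}
\langle f,t\rangle=\tfrac14\,f^-_\cA(\gamma).
\end{equation}

\section{Equivariant $K$-homology of $X$}

\subsection{The complex $X_0$}\label{sec:X0}

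\begin{proposition}\label{prop:X0}
We have $K_1(X_0)=0$. The group $K_0(X_0)$ has rank $25$ in the case $GL$ and $26$ in the case $SL$. Its torsion subgroup has order $2$ and is generated by $z$.
\end{proposition}

\begin{proof}
An edge $\cE$ lies in three cells $\cW$, and an edge $\cT$ in nine. Hence $\cW$ has $3\cdot16/24=2$ edges $\cE$ and $9\cdot16/144=1$ edge $\cT$. So it is a triangle with vertices $\cA,\cF,\cF$. Half of it, with vertices $\cA$, $\cF$ and the midpoint of $\cT$, is a fundamental domain for $X_0$. Its stabilizers are shown below, with the factor $\pm$ omitted except at $\cF$. The numbers are the ranks of the full representation rings, and $D=(C_3\times C_3)\rtimes C_2$, with $C_2$ acting by inversion.
\[
\begin{array}{c|ccc|ccc|c}
 &\cA&\cF&\cT&\cA\cF&\cF\cT&\cA\cT&\cA\cF\cT\\ \hline
GL&S_5&W(\mathbf F_4)&S_3\wr C_2&S_3\times S_2&S_3\times S_3&D_4&\langle r,\tilde r\rangle\\
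 &14&25&18&12&18&10&8\\ \hline
SL&A_5&W(\mathbf F_4)^+&S_3\times S_3&S_3&D&C_2\times C_2&\langle r\tilde r\rangle\\
 &10&20&18&6&12&8&4
\end{array}
\]
The Euler characteristics are $25$ and $26$. In the case $GL$, the group at $\cF\cT$ is generated by the conjugates of the flip in $S_3\wr C_2$. It is the product of two reflection groups of type $\mathbf A_2$ in orthogonal planes, which $\Gamma_\cT$ interchanges. One of them has long roots and the other short roots, so their product is a complement to $O$ in $W(\mathbf F_4)$. Consequently, in both cases, the positive part of $R(\Gamma_\cF)$ restricts onto that of $R(\Gamma_{\cF\cT})$, and the negative part onto the multiples of $V$.

We compute the Bredon cohomology $H^*$ of $X_0$, separately for the positive and negative parts, dropping the factor $\pm$. The group of the triangle is a retract of $\Gamma_{\cA\cF}$ and of $\Gamma_{\cF\cT}$. So $H^2=0$, and $H^1$ maps onto
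\[ \Theta=R(\Gamma_{\cF\cT})\big/\bigl(R(\Gamma_\cF)+R(\Gamma_\cT)\bigr). \]
The kernel is represented by cocycles that vanish on $\cF\cT$. We have $\Gamma_\cT=C_3^2\rtimes\Gamma_{\cA\cT}$ and $\Gamma_{\cF\cT}=C_3^2\rtimes\Gamma_{\cA\cF\cT}$. By inflation to $\Gamma_\cT$, a cocycle that vanishes on both $\cF\cT$ and $\cA\cF$ is a coboundary. Let $u,\tilde u$ be elements of order $3$ in the two reflection groups of type $\mathbf A_2$.

\emph{Case $GL$.} The image of $R(\Gamma_\cT)$ consists of the symmetric tensors in $R(S_3)\otimes R(S_3)$. The quotient is free of rank $3$, and multiplication by $V$ acts on it with eigenvalues $V(r)=2$, $V(u)=1$, $V(u\tilde r)=-1$. So $\Theta$ is $0$ in the positive part and $\Z/2$ in the negative part. If a cocycle vanishes on $\cF\cT$, its component on $\cA\cF$ has equal values at $r$ and $\tilde r$, which are conjugate in $\Gamma_{\cA\cT}$. Such characters of $S_3\times S_2$ are spanned by the restrictions from $S_5$ of $1$, $\sgn$, $V$, $V\otimes\sgn$ and $S^{(3,2)}$. Hence $H^1=\Theta$.

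\emph{Case $SL$.} The map $x\mapsto(x(u)-x(\tilde u))/3$ identifies $R(D)/R(\Gamma_\cT)$ with $\Z$. Since $V(u)=V(\tilde u)=1$, we get $\Theta=0$. The image of $R(A_5)$ in $R(S_3)$ is the subgroup of index $2$ defined by $x(1)\equiv x(r\tilde r)\bmod4$. Negative characters of $\Gamma_\cF$ also satisfy this congruence, so the negative part of $H^1$ is $\Z/2$. The group $D$ has a $\Gamma_\cT$-invariant irreducible character of degree $2$. It extends to a positive character of $\Gamma_\cF$ that violates the congruence, so the positive part of $H^1$ is zero.

In both cases, therefore, the Bredon homology of $X_0$ is concentrated in degree $0$, equals $K_0(X_0)$, and has torsion $\Z/2$. It remains to identify the generator. Let $\eta$ be the negative character of $\langle r\tilde r\rangle\times\pm$ with $\eta(r\tilde r)=-1$. Pairing with negative characters shows that $\eta$ induces to $2\operatorname{Ind}\psi$ in $\Gamma_\cA$ and to $2\omega$ in $\Gamma_\cF$. So $2z$ is the boundary of the chain $\kappa=\operatorname{Ind}\eta$ on the edge $\cA\cF$, and $\kappa$ is not divisible by $2$. If $z$ were a boundary, then $\kappa$ would be congruent modulo $2$ to the boundary of a $2$-chain $\kappa'$, because $H_1=0$. Induction from the triangle to $\cF\cT$ is split injective, so $\kappa'$ would be divisible by $2$, and then so would $\kappa$. Hence $z\ne0$.
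\end{proof}

\subsection{The cells $\cP_i$ and $\cQ_i$}

\begin{proposition}\label{prop:P}
We have $K^0(X_2,X_1)=0$. The group $K^1(X_2,X_1)$ is free, of rank $2$ in the case $GL$ and $4$ in the case $SL$, and it is supported on elements of order $5$ and $10$.
\end{proposition}

\begin{proof}
The vectors of $\cP_3$ or $\cP_4$ contain a unique configuration $\cP_5$. So we may work inside one cell $\cP_5$, equivariantly for $S_5$ or $A_5$, and double the result to account for $\pm$. This cell has ten facets $\cP_4$. The elements $(345)$ and $(12)(345)$ fix exactly one of them. The element $(1324)$ fixes none, and fixes exactly one face $\cP_3$. By \eqref{eq:delta}, the coboundary $\delta\colon K^0(\cP_3\cup\cP_4)\to\Lambda^1_{\cP_5}$ multiplies $\ch_1$ by $\pm10$, and preserves the other coordinates up to sign.

In the case $GL$, the source is an extension of $\Lambda^0_{\cP_3}$ by $\Lambda^0_{\cP_4}$. By \eqref{eq:disc}, the image has discriminant
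\[ 10^2\cdot\frac{12\cdot54\cdot18\cdot16}{120\cdot54\cdot18\cdot32}=5 . \]

In the case $SL$, the element $(12)(34)$ fixes exactly one facet $\cP_3$ of $\cP_4$. So the image of $\Lambda^1_{\cP_3}$ in $\Lambda^0_{\cP_4}$ has discriminant $16/8=2$, and is primitive. Hence $K^1(\cP_3\cup\cP_4)=0$, and $K^0(\cP_3\cup\cP_4)$ is the quotient. This is a lattice in the coordinates $\ch_1,\ch_{(345)}$, with squared covolume $6\cdot27\cdot8/16=81$. Its image under $\delta$ has discriminant $10^2\cdot81/(60\cdot27)=5$.

In both cases $\delta$ is injective with primitive image, and only the $5$-cycles remain.
\end{proof}

\begin{proposition}\label{prop:Q}
The group $K^*(X_3,X_2)$ is free of rank $8$. It lies in degree $0$ in the case $GL$, and in degree $1$ in the case $SL$. Moreover, the coboundary
\[ \Lambda^0_{\cQ_5}\to\Lambda^1_\cZ\quad(GL),\qquad \Lambda^1_{\cQ_5}\to\Lambda^0_\cZ\quad(SL) \]
has an image of rank $2$ and discriminant $1$.
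\end{proposition}

\begin{proof}
The element $\beta$ fixes exactly one of the three facets $\cQ_4$ of $\cQ_5$. The corresponding classes of $\cQ_4$ and $\cQ_5$ have equal weights. So $\Lambda^*_{\cQ_4}$ maps isomorphically onto $\Lambda^1_{\cQ_5}$ in the case $GL$, and onto $\Lambda^0_{\cQ_5}$ in the case $SL$. All other classes of the cells $\cQ_i$ have the stated parity.

The facets $\cQ_5$ of $\cZ$ are obtained by adding a vector $v_i\pm v_k\pm v_l$ to the basis. The $3$-cycle $\alpha$ fixes exactly one of them. The weights again agree, being $72$ in the case $GL$ and $54$ in the case $SL$.
\end{proof}

\subsection{The cell $\cB$}

Write $\delta_\cB\colon K^0(X_3)\to\Lambda^1_\cB$ for the coboundary.

\begin{lemma}\label{lem:B}
\textup{(a)} For each class of type $\tau_w$ there is $f_h\in K^0(X_3)$ such that $\delta_\cB f_h$ is supported on that class, with coordinate $\pm12$.

\textup{(b)} In the case $GL$, the element $\gamma$ represents one of the classes $\tau_{\pm s}$, and $\ch_\gamma(\delta_\cB f)=\pm8\langle f,t\rangle$ for all $f\in K^0(X_3)$. There is a class $f_\gamma$ with $\langle f_\gamma,t\rangle=1$ such that $\delta_\cB f_\gamma$ is supported on $\tau_{\pm s}$.
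\end{lemma}

\begin{proof}
Let $g=\tau_x$ be oriented, and let $y$ be an end point of the segment $\cB^g$. The element $(1,-1)$ reverses this segment and conjugates $g$ to $-g$. Therefore
\begin{equation}\label{eq:ends}
\ch_g(\delta_\cB f)=\pm\bigl(f_y(g)-f_y(-g)\bigr)=\pm2f_y^-(g).
\end{equation}

(a) Let $h=s\otimes w\in\Gamma_\cT$. It interchanges the two triangles $v\otimes(\text{triangle})$ and $v'\otimes(\text{triangle})$. These form a cell $\cB$, in which $h$ is of type $\tau_w$, and the midpoint of $\cT$ is an end point of $\cB^h$. Sum $\rho(h)\rho$ over the negative irreducible characters $\rho$ of $\Gamma_\cT$. The result takes the values $\pm6$ on the classes of $\pm h$, and vanishes elsewhere. It restricts to zero on the edge groups, so together with zero at $\cA$ and $\cF$ it defines $f_h\in K^0(X_0)$. By Propositions~\ref{prop:P} and \ref{prop:Q} and consideration of supports, $f_h$ extends uniquely to $X_2$, with the same support, and then extends to $X_3$. As $\partial\cB\subset X_2$, formula \eqref{eq:ends} gives the result. In the case $SL$, the two classes of type $\tau_w$ are not conjugate in $\Gamma$, since every matrix commuting with $h$ has positive determinant. Conjugating by a reflection gives the second class $f_h$.

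(b) The element $\gamma$ interchanges the triangles $135$ and $245$ of $\mathcal K_5$. These form a cell $\cB$, and $\cA$ is an end point of $\cB^\gamma$. Now \eqref{eq:t} and \eqref{eq:ends} give the formula. On each of $\Gamma_\cA$ and $\Gamma_\cT$, the sum of $\rho(\gamma)\rho$ over the negative irreducible characters is $\pm4$ on the classes of $\pm\gamma$, and zero elsewhere. With zero at $\cF$ this defines $f_\gamma$, which extends as before.
\end{proof}

\subsection{A lower bound for the rank}

\begin{lemma}\label{lem:rank}
The rank of $K^1(X)$ is at least $4$ in the case $GL$, and at least $14$ in the case $SL$.
\end{lemma}

\begin{proof}
By \eqref{eq:chern}, this rank is the sum of the odd Betti numbers of the centralizers of elements of finite order. The companion matrices of the cyclotomic polynomials $\Phi_5,\Phi_8,\Phi_{10},\Phi_{12}$ have as centralizers unit groups of rank one. These lie in $SL(4,\Z)$, so we get four classes in the case $GL$ and eight in the case $SL$.

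In the case $SL$ there are six more. The centralizers of $\pm(\alpha\oplus1)$ and $\pm(\beta\oplus1)$ act on the rank two lattice fixed by $\alpha\oplus1$, respectively $\beta\oplus1$. This lattice has index $3$, respectively $2$, in the projection of $\Z^4$ to its span. So the centralizers map onto subgroups of finite index in $\Gamma_0(3)$ and $\Gamma_0(2)$, which have positive first Betti number. Finally, $\pm I$ contribute twice the group $H^3(SL(4,\Z);\C)\cong\C$ of \cite{LS}.
\end{proof}

We use this as follows. The rank of $K^1(X)$ is the sum of the odd ranks of the layers of the filtration, minus the sum of the ranks of all the coboundary maps. Once we have found enough coboundaries to reach the bound of Lemma~\ref{lem:rank}, those we have found have finite index in the images. The remaining maps have rank zero, and so vanish.

\subsection{Results for $SL(4,\Z)$}

Here we attach the last three cells at once. Write $\cB\cup\cC$ for $X_5\setminus X_3$. In both cases the coboundary $\Lambda^1_\cB\to\Lambda^0_\cC$ vanishes, since an element of $\Gamma_\cC$ cannot interchange the two triangles of a facet $\cB$.

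\begin{proposition}\label{prop:top}
For $\Gamma=SL(4,\Z)$, the group $K^*(X,X_3)$ is free. Its odd part has rank $6$, and its even part contains $\Lambda^0_\cZ$ as a primitive subgroup.
\end{proposition}

\begin{proof}
By the preceding observation, $K^0(\cB\cup\cC)$ is free. The group $K^1(\cB\cup\cC)$ is supported on the classes $\tau_{\pm w}$ and $(\pm s,s)$, so it maps trivially to $\Lambda^0_\cZ$. This proves the assertions on $K^0$.

For $K^1$, let $\Gamma'=\Gamma\cap(GL(2,\Z)\wr C_2)$. Let $U'\subset X$ be the open set of forms each of whose minimal vectors lies in one of the summands of $\Z^2\oplus\Z^2$. The map $\Gamma\times_{\Gamma'}U'\to X\setminus X_3$ is a local homeomorphism. It is bijective over $\cB\cup\cC$ and three-to-one over $\cZ$. Push-forward along it compares the two long exact sequences. On $K^*(\cB\cup\cC)$ it is the identity, and on the top cells it is induction from $S'=\Gamma\cap(D_4\wr C_2)$ to $\Gamma_\cZ$.

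As an $S'$-space, $N_\cZ$ is the sum of $M$ and two lines $\chi$. Its oriented classes are $(\varepsilon,\varepsilon)$ of index $2$, $(s,\varepsilon)$ of index $3$, and two classes $\tau_j$ of index $1$. The first class does not occur in $K^1(\cB\cup\cC)$. The other three correspond bijectively to the classes of $\Lambda^1_\cZ$, with the same centralizers and weights. So induction is an isomorphism in degree $1$, and the five lemma gives
\[ K^1_{\Gamma'}(U')\cong K^1(X,X_3). \]

Let $Y$ be the well-rounded retract for $GL(2,\Z)$, a trivalent tree. Restriction to the summands maps $U'$ to $Y\times Y$. The fibre consists of the off-diagonal blocks for which every vector outside the two summands has value greater than $1$. This is a convex open neighbourhood of $0$ in $M$, so $U'\cong Y\times Y\times M$ equivariantly.

Cut $Y$ at the midpoints of its edges into open tripods $\Psi$. This divides $U'$ into three orbits of strata $\Psi^k\times M$, for $k=0,1,2$. The stabilizer of a stratum is $H=C_3^k\rtimes S$, with $S$ a $2$-group. We claim that $K_H^*(\Psi^k\times M)$ is free. For $k=0$ this is Lemma~\ref{lem:lin}.

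For $k>0$, let $\bar M$ be the inflation to $H$ of $M|_S$. The representation $M\oplus\bar M$ is complex on the Sylow $2$-subgroup $S$, so it has an equivariant $\mathrm{Spin}^c$ structure. By the Thom isomorphism we may replace $M$ by $\bar M$. The group to be computed is then the $K$-theory of $(A^{\otimes k}\otimes C_0(\bar M))\rtimes S$, where $A=C_0(\Psi)\rtimes C_3$. The algebra $A$ has the quotient $\C^2$ given by the two non-trivial characters of $C_3$ at the centre of $\Psi$. The kernel is Morita equivalent to $C_0(\Psi/C_3)=C_0([0,1))$, which is contractible. So the kernel of $A^{\otimes k}\to(\C^2)^{\otimes k}$ is built from algebras that are Morita equivalent to $S$-equivariantly contractible ones. We are left with $K_S^*$ of a finite union of copies of $\bar M$, which is free by Lemma~\ref{lem:lin}.

If $x\in D_6$ has order prime to $3$, the quotient of $\Psi^x$ by the centralizer of $x$ in $C_3$ is a half-open interval, which has no compactly supported cohomology. Hence the $k$-th stratum is supported on elements $g$ for which $g^4-1$ has rank $2k$. These supports are disjoint, so the coboundaries between strata vanish and $K^*_{\Gamma'}(U')$ is free. Its odd part comes from the elements $\tau_x$ with $x$ a rotation of order $3$, $4$ or $6$. Each order gives two classes.
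\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SL}]
Use the filtration $X_1\subset X_2\subset X_3\subset X$. The odd ranks of its layers add up to $0+4+8+6=18$. By Propositions~\ref{prop:Q} and \ref{prop:top}, the image of $K^1(X_3)\to K^0(X,X_3)$ contains the primitive subgroup $\Lambda_\cZ^0$, of rank $2$.

Next, Lemma~\ref{lem:B}(a) gives two elements of $\Lambda^1_\cB$ with coordinates $(12,0)$ and $(0,12)$ on the two classes $\tau_w$. They span a subgroup of discriminant $4$. If it were not primitive, $\Lambda^1_\cB$ would contain $(6,0)$, $(0,6)$ or $(6,6)$. The first two have $b(x,x)=\pm\frac12$, which is impossible. The conformal matrices form a $\Gamma_\cB$-invariant plane in $M$, with character values $0$ and $-1$ on our two classes. Multiplying $(6,6)$ by this representation gives one of the first two elements, up to sign. So the subgroup is primitive. It follows that the coboundaries of the two classes $f_h$ span a primitive subgroup of rank $2$ in $K^1(X,X_3)$.

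Since $18-2-2=14$, Lemma~\ref{lem:rank} shows that $K^1(X)$ has rank $14$, and that we have found all the coboundaries. Their images are primitive. By Lemma~\ref{lem:tors} and Proposition~\ref{prop:X0}, $K_1(X)$ is torsion-free and $\Tors K_0(X)$ is generated by $z$, which vanishes by \eqref{eq:xi}. By Table~\ref{tab:BCZ}, the Euler characteristic is
\[ 26-4-8+(10-4)+(8-2)+(2-3)=25 . \]
So $K_0(X)$ has rank $39$.
\end{proof}

\subsection{Results for $GL(4,\Z)$}

Now let $\Gamma=GL(4,\Z)$. We attach $\cB$, $\cC$ and $\cZ$ one at a time.

\begin{lemma}\label{lem:44}
The group $\Lambda^1_\cB$ contains the elements supported on $\tau_s,\tau_{-s}$ with coordinates $(4,4)$ and $(4,-4)$.
\end{lemma}

\begin{proof}
Let $S=\Delta\wr C_2$. The only oriented classes of odd index for $S$ acting on $M$ are $\tau_{\pm s}$, both of index $1$ and weight $32$. Their coordinates are differences of character values at the ends of a segment. These are integers, because $\tau$ fixes the segment and inverts $\tau_{\pm s}$, which has order $4$. So $K^1_S(M)$ is a definite unimodular lattice of rank $2$, and it has an orthonormal basis. The only integer solutions of $a^2+b^2=32$ are $(\pm4,\pm4)$. Induction to $\Gamma_\cB$ preserves the two coordinates, since it introduces no fusion and does not enlarge the centralizers.
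\end{proof}

\begin{lemma}\label{lem:CZ}
\textup{(a)} The coboundary $K^0(X_4)\to\Lambda^1_\cC$ is surjective.

\textup{(b)} The image of $K^0(X_5)\to\Lambda^1_\cZ$ contains a primitive subgroup of rank $3$.

\textup{(c)} The image of $K^1(X_5)\to\Lambda^0_\cZ$ contains a primitive subgroup of rank $1$.

\textup{(d)} For every $f\in K^0(X_3)$, the coordinates of $\delta_\cB f$ at $\tau_s$ and $\tau_{-s}$ agree up to sign.
\end{lemma}

\begin{proof}
Let $\eta$ be the character of $\Delta$ with $\eta(s)=1$ and $\eta(-1)=-1$.

(a) The segment of $\cC$ fixed by $(\pm w,s)$ ends in two facets $\cB$. So for $x\in\Lambda^0_\cB$ the coordinates of $\delta x$ are the differences $x(\pm w,s)-x(\pm w,-s)$. The group $C_6\times\Delta$ acts complex linearly on $M$. Its Thom class has the value $1-u^2$ at $(u,\pm s)$, where $u\in C_6\subset\C^\times$. Multiply this class by $\eta$ and by $u^k$, for $k=0,3$, and induce to $\Gamma_\cB$. For $u=\pm w$, the result has the value $3u^k$ at $(u,s)$, and the opposite value at $(u,-s)$. The coboundaries are $(6,6)$ and $(6,-6)$, which span a subgroup of discriminant $72^2/72^2=1$.

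(b) In the same way, the coordinate at $(s,j)$ of the coboundary of $x\in\Lambda^0_\cC$ is $x(s,j)-x(-s,j)$. For the group $\Delta\times C_4$, take the product of $\eta$, the complex Thom class of $M$, and the class on the line $\chi$ that restricts to $1-\chi$ at the origin. Its values at $(\pm s,j)$ are $\pm4$, and they become $\pm8$ after induction to $\Gamma_\cC$. The coboundary is supported on $(s,j)$, and has discriminant $16^2/128=2$. It is orthogonal to the subgroup of discriminant $1$ found in Proposition~\ref{prop:Q}. Together they span a subgroup of discriminant $2$.

(c), (d) The element $\gamma$ permutes the basis $v_1,\dots,v_4$ of $\cZ$ cyclically. It fixes no facet $\cC$. It fixes exactly two faces $\cB$, obtained by adding $v_1+v_3,\,v_2+v_4$ or $v_1-v_3,\,v_2-v_4$. In these two faces it represents the two classes $\tau_{\pm s}$. Every $x\in\Lambda^1_\cB$ extends to $\tilde x\in K^1(\cB\cup\cC)$, and \eqref{eq:delta} gives
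\[ \ch_\gamma(\delta\tilde x)=\pm\ch_{\tau_s}(x)\pm\ch_{\tau_{-s}}(x). \]
For one of the two elements of Lemma~\ref{lem:44} this equals $\pm8$. The coordinate at $(\varepsilon,j)$ is zero, as that class has index $0$. So $\delta\tilde x$ has discriminant $64/64=1$, which proves (c). Taking for $\tilde x$ the coboundary of $f$ gives (d), since $\delta\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL} and Corollary~\ref{cor:proj}]
The odd ranks of the layers of the full filtration add up to $2+4+2+4=12$. Lemma~\ref{lem:B} provides coboundaries of rank $2$, and Lemma~\ref{lem:CZ} provides further ones of ranks $2$, $3$ and $1$. By Lemma~\ref{lem:rank}, $K^1(X)$ has rank $4$ and these ranks are exact. The Euler characteristic is
\[ 25-2+8+(10-4)+(8-2)+(2-4)=41, \]
so $K_0(X)$ has rank $45$. All coboundary maps other than $\delta_\cB$ have primitive image. In particular $K_1(X)$ is torsion-free, and $\Tors K_0(X_3)$ is generated by $z$.

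Consider $\delta_\cB$. By Lemmas~\ref{lem:B} and \ref{lem:CZ}(d), $\delta_\cB f_\gamma$ has coordinates $(\pm8,\pm8)$. By Lemma~\ref{lem:44} it is divisible by $2$. The elements $\delta_\cB f_h$ and $\frac12\delta_\cB f_\gamma$ span a subgroup of discriminant $2$, which is therefore the saturation of the image. By Lemma~\ref{lem:B}(b), the coordinate $\ch_\gamma$ is divisible by $8$ on the image. Hence $\Tors\coker\delta_\cB=\Z/2$, and Lemma~\ref{lem:tors} gives
\[ \Tors K_0(X_4)/\langle z\rangle\cong\Z/2 . \]
This quotient is generated by $t$. Indeed, Lemma~\ref{lem:B}(b) shows that $t$ pairs trivially with $K^0(X_4)$, so it is a torsion class there. On the other hand, pairing with $f_\gamma$ modulo $2$ is a homomorphism $K_0(X_3)\to\Z/2$. It kills $z$, which is torsion, and it kills the image of $K_1(X_4,X_3)$, because $\delta_\cB f_\gamma$ is divisible by $2$. Its value on $t$ is $1$.

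By Lemmas~\ref{lem:CZ}(a) and \ref{lem:tors}, attaching $\cC$ does not change the torsion. When we attach $\cZ$, the group $\partial^{-1}(\Tors K_0(X_5))$ is infinite cyclic and contains the class $\xi$ of \eqref{eq:xi}. We claim that $\xi$ generates it.

As a functional on $\Lambda^1_\cZ$, the class $\xi$ can involve only $\ch_\zeta$, since no other odd class of $\cZ$ meets the groups on which $\psi$ and $\lambda$ are defined. The line $N_\cZ^\zeta$ is spanned by the symmetric matrix $\zeta+\zeta^{-1}$. So an element of $\Gamma_\cZ$ conjugating $\zeta$ to $\zeta^{-1}$ fixes the end points $y,y'$ of $\cZ^\zeta$, and one conjugating $\zeta$ to $\zeta^3$ interchanges them. For $f\in K^0_{\Gamma_\cZ}(\partial\cZ)$, the elements of order $8$ therefore contribute $\pm\frac{\sqrt2}{8}\bigl(f_y(\zeta)-f_{y'}(\zeta)\bigr)$ to $\langle f_y,\lambda\rangle$. Thus $\xi=\pm\frac{\sqrt2}{8}\ch_\zeta$. Under the self-duality of Lemma~\ref{lem:lin}, it has discriminant $\frac{2}{64}\cdot64=2$. So $\xi$ is primitive, as claimed.

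Since $\partial\xi=z$, Lemma~\ref{lem:tors} gives $\Tors K_0(X)=\Tors K_0(X_4)/\langle z\rangle\cong\Z/2$, generated by $t$. The assembly map is injective and sends $t$ to $[\pi_1]-[\pi_2]$, which proves the corollary.
\end{proof}

\begin{remark}
The rank $45$ agrees with the number of conjugacy classes of elements of finite order in $GL(4,\Z)$, found in \cite{Yang}. By \eqref{eq:chern}, that number is a lower bound for the rank.
\end{remark}

\begin{remark}
The $K$-homology of $\underline{E}PSL(4,\Z)$ is the positive part of that in Theorem~\ref{thm:SL}, so it is torsion-free. With the ranks found in \cite{BRW}, it is $\Z^{25}$ in degree $0$ and $\Z^5$ in degree $1$. The summand $\Z/2$ in their Bredon homology is therefore killed by the differential $d^3$ of the Atiyah--Hirzebruch spectral sequence.
\end{remark}

\section{Results for $GL(n,\Z)$}

Write $G_n=GL(n,\Z)$. We carry torsion to larger $n$ by means of Brauer's decomposition of a representation ring according to the $p'$-parts of group elements.

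\begin{lemma}\label{lem:block}
Let $p$ be a prime, and let $h\in G_{n-m}$ have finite order prime to $p$ and no eigenvalue $1$. Suppose that $K_0^{G_m}(\underline{E}G_m)_{(p)}$ contains a non-zero torsion element $x$ coming from a $G_m$-CW-complex whose isotropy groups are finite $p$-groups. Then $K_0^{G_n}(\underline{E}G_n)$ has $p$-torsion.
\end{lemma}

\begin{proof}
Put $g=I_m\oplus h$. Its centralizer is $C=G_m\times\Cent(h)$. Reduction to $\bar G=GL(n,\Z/5)$ is injective on finite subgroups. Let $\mathcal O$ be $\Z_{(p)}$ with the $|\bar G|$-th roots of unity adjoined. It is free over $\Z_{(p)}$, and we tensor all groups with it.

Let $g=g_1,g_2,\dots$ represent the conjugacy classes of elements of finite order in $G_n$ whose reductions are conjugate to $\bar g$. Let $C_i$ be their centralizers. Let $e_i$ be the characteristic function of the elements of $\Cent_{\bar G}(\bar g_i)$ with $p'$-part $\bar g_i$. By Brauer's characterization of characters, $e_i$ is an $\mathcal O$-linear combination of characters. It therefore acts as an idempotent on $C_i$-equivariant $K$-homology. For proper $G_n$-CW-complexes $Y$, induction gives a natural map
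\[ \bigoplus_i e_iK_*^{C_i}(Y^{g_i})\longrightarrow \bar e\,K_*^{G_n}(Y), \]
where $\bar e$ is the characteristic function of the elements of $\bar G$ with $p'$-part conjugate to $\bar g$. For $Y=G_n/H$ it is a sum of induction maps from centralizers in $H$. It is then bijective, with inverse given by restricting class functions. Both sides are homology theories, so the map is always bijective. In particular $e_1K_0^C(\underline{E}C)$ embeds in $K_0^{G_n}(\underline{E}G_n)$.

Let $u\in\mathcal O\otimes R(\langle h\rangle)$ be the characteristic function of $h$, and consider the torsion class $x\times u\in K_0^C(\underline{E}C)$. The idempotents $e_1$ and $1\otimes u$ commute, and they agree on $P\times\langle h\rangle$ for every finite $p$-group $P\subset G_m$. Hence they agree on complexes with such isotropy, and $e_1$ fixes $x\times u$. The projection $C\to G_m$ sends $x\times u$ to $x/|\langle h\rangle|$, which is non-zero.
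\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
(a) The direct sum of the companion matrix of $\Phi_5$ with $I_{n-4}$ has a centralizer with the direct factor $\Z[e^{2\pi i/5}]^\times$. So its first Betti number is positive, and \eqref{eq:chern} applies.

(b) Since the assembly map is injective, it is enough to treat $K_0^G(\EG)$. The class $t$ comes from representations of $2$-groups. For even $n>4$, apply Lemma~\ref{lem:block} with $p=2$, $m=4$ and $h=w\oplus\dots\oplus w$.

Now let $p=691$. The algebraic $K$-group $K_{22}(\Z)$ contains an element of order $p$ \cite{Sou}. The Hurewicz map is injective on $p$-torsion in degrees below $2p-3$ \cite{Arl}, and $H_{22}(G_m;\Z)$ is stable for $m\ge46$ \cite{vdK}. So $H_{22}(G_{46};\Z)$ has $p$-torsion. The group $G_{46}$ has no element of order $p$, so $BG_{46}\to\underline{E}G_{46}/G_{46}$ is a $p$-local homology equivalence. By \cite{Ash} the target has a model of dimension $1035<2p-2$. Its $p$-local $K$-homology is therefore the sum of its $p$-local homology groups. Thus $K_0(BG_{46})_{(p)}$ has torsion. It injects into $K_0^{G_{46}}(\underline{E}G_{46})_{(p)}$, as one sees by composing with the map to the $K$-homology of the quotient. For $n>46$, apply Lemma~\ref{lem:block} with $m=46$ and $h=-I$.
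\end{proof}

\end{document}
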